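\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,left=3.3cm,right=3.3cm,bottom=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Lag}[2]{L_{#2}^{(#1)}}
\newcommand{\Jac}[2]{P_{#2}^{(#1)}}
\newcommand{\LI}[1]{L^{\mathrm{I}(\al)}_{#1}}
\newcommand{\LII}[1]{L^{\mathrm{II}(\al)}_{#1}}
\newcommand{\XP}[1]{\hat P^{(\al,\be)}_{#1}}
\newcommand{\hW}{\hat W}
\newcommand{\tz}{\tilde z}

\begin{document}

\title[Zeros of exceptional Jacobi and Laguerre polynomials]{Zeros of
exceptional Jacobi and Laguerre polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-Ullate, Marcell\'an and Milson determined the number, the interlacing
and the asymptotic behaviour of the zeros of the $X_m$-Laguerre and
$X_m$-Jacobi polynomials. We prove their results by one elementary argument
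that covers the three families at once. An estimate for the logarithmic
derivative of a classical polynomial shows that $m$ zeros converge to the poles
of the weight. Sturm comparison shows that the number of zeros outside the
interval of orthogonality is at most $m$ and cannot increase with the degree.
Together, these facts determine the number of zeros in every degree.
\end{abstract}
\keywords{Exceptional orthogonal polynomials, zeros, interlacing, outer relative
asymptotics, Heine-Mehler formulas.}
\subjclass[2020]{Primary 33C45; Secondary 34B24, 42C05.}

\maketitle

\section{Introduction}

A polynomial of degree $j$ orthogonal with respect to a positive weight on an
interval has $j$ simple zeros in that interval, and they separate the zeros of
the next polynomial. For the Laguerre and Jacobi weights one also knows that the
zeros near a finite endpoint, suitably rescaled, tend to those of a Bessel
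function \cite{Sz}.

Exceptional orthogonal polynomials solve a Sturm-Liouville problem, as the
classical ones do, but finitely many degrees are missing from the sequence.
They were introduced by G\'omez-Ullate, Kamran and Milson \cite{GKM09}. Quesne
\cite{Qu} connected them with the Darboux transformation, and Odake and Sasaki
\cite{OS} found families with any number $m$ of missing degrees; see also
\cite{GKM10,GKM12}. The weight is a classical one divided by $\eta^2$, where
$\eta$ is a polynomial of degree $m$. Zeros in the interval of orthogonality are
called \emph{regular}, and the others \emph{exceptional}.

These zeros were studied numerically in \cite{HS}. The main result of
G\'omez-Ullate, Marcell\'an and Milson \cite{GMM} describes them for the type I
Laguerre, type II Laguerre and Jacobi families. The polynomial of degree $m+j$
has $j$ simple regular zeros, which have interlacing properties and obey a
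Heine-Mehler formula, and $m$ exceptional zeros, which converge to the zeros of
$\eta$. Each family is treated separately in \cite{GMM}. For the last two, the
zeros are counted by a pair of inductions that shift both the degree and the
parameters, using shape-invariant raising and lowering operators and the theory
of zeros of classical polynomials with non-classical parameters. The limit of
the exceptional zeros is taken from the outer ratio asymptotics of the classical
polynomials.

Later work has mostly aimed at greater generality. Kuijlaars and Milson
\cite{KM}, Bonneux and Kuijlaars \cite{BK} and Bonneux \cite{Bo} treated
Wronskians of arbitrary size, by longer arguments, and Simanek \cite{Si} found
the exact rate of convergence of the exceptional zeros. The approach closest to
ours is that of Horv\'ath \cite{Ho}, who handles all one-step Jacobi families
together through the Darboux factorization and outer ratio asymptotics. For
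$m=1$, interlacing in consecutive degrees was proved by Dimitrov and Lun
\cite{DL} and by Lun \cite{Lun}. Interlacing with classical zeros for a third
Laguerre family appears in \cite{LLMS}.

Our purpose is to give a short proof of the results of \cite{GMM} on zeros and
asymptotics, over the full range of parameters. Two steps account for the
simplification. First, the classical differential equation bounds the
logarithmic derivative of a classical polynomial, and this bound replaces the
ratio asymptotics. Second, we prove the asymptotics \emph{before} counting the
zeros. The asymptotics give an upper bound for the number of regular zeros in
large degree, and Sturm comparison carries the bound down to every degree. We
need no raising or lowering operators, no induction on the parameters and no
completeness theorem. The argument is in Section~\ref{sec:gen}.
Sections~\ref{sec:I}--\ref{sec:J} state the outcome for each family and add the
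few facts particular to it.

\section{Exceptional orthogonal polynomials}\label{sec:gen}

\subsection{Definitions and identities}
We use the following standard facts \cite[Chapters IV and V]{Sz}. For all real
$\gamma,\delta$, the polynomials $L=\Lag{\gamma}{k}$ and
$P=\Jac{\gamma,\delta}{k}$ are given by
\begin{equation}\label{eq:sums}
L=\sum_{l=0}^k\binom{k+\gamma}{k-l}\frac{(-z)^l}{l!},\qquad
P=\sum_{l=0}^k\binom{k+\gamma}{k-l}\binom{k+\delta}{l}
\Big(\frac{z-1}{2}\Big)^l\Big(\frac{z+1}{2}\Big)^{k-l}.
\end{equation}
They satisfy their usual second order differential equations, as well as
$L'=-\Lag{\gamma+1}{k-1}$ and
\begin{equation}\label{eq:contig}
\begin{aligned}
L-L'&=\Lag{\gamma+1}{k}, &
(z-1)P'+\gamma P&=(k+\gamma)\Jac{\gamma-1,\delta+1}{k},\\
zL'+\gamma L&=(k+\gamma)\Lag{\gamma-1}{k},\qquad &
(z+1)P'+\delta P&=(k+\delta)\Jac{\gamma+1,\delta-1}{k}.
\end{aligned}
\end{equation}
For $\gamma,\delta>-1$ their zeros are simple and lie in $(0,\infty)$ and
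$(-1,1)$, respectively.

Throughout, $\al,\be>-1$ and $m\geq1$ are fixed; the case $m=0$ is classical. We
write $n=m+j$ with $j\geq0$. Each family is described by one column of the
following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccc}
 &\text{Laguerre I}&\text{Laguerre II}&\text{Jacobi}\\ \hline
I&(0,\infty)&(0,\infty)&(-1,1)\\
y_j&\Lag{\al}{j}&\Lag{\al}{j}&\Jac{\al,\be}{j}\\
p_j&\Lag{\al-1}{j}&-\Lag{\al+1}{j}/(j+\al+1)&\Jac{\al+1,\be-1}{j}/(j+\al+1)\\
\eta&\Lag{\al-1}{m}(-z)&\Lag{-\al-1}{m}(z)&\Jac{-\al-1,\be-1}{m}(z)\\
(r,s)&(1,\,z)&(z,\,1)&(1-z,\,1+z)\\
(a,b)&(\al,\,1)&(-1,\,-\al-1)&(\be,\,\al+1)\\
\kappa_j&j+\al&j+\al+1&(j+\al+1)(j+\be)\\
\nu_j&j+\al+m&j+\al+1-m&(j+\al+1-m)(j+\be+m)\\
(\rho,\omega)&(z^\al,\,e^{-z})&(e^{-z},\,z^{\al+1})&
\big((1+z)^\be,\,(1-z)^{\al+1}\big)
\end{array}
\]
The zeros of $rs$ are the finite endpoints of $I$, and $\mu=\nu_j-\kappa_j$ does
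not depend on $j$. In each column, \eqref{eq:contig} gives
\begin{equation}\label{eq:system}
sy_j'+ay_j=\kappa_jp_j,\qquad bp_j-rp_j'=y_j,
\end{equation}
and the classical differential equation for $\eta$ reads
\begin{equation}\label{eq:eta}
s(r\eta')'+(ar+bs)\eta'=\mu\eta .
\end{equation}
Define
\begin{equation}\label{eq:def}
X_j=(r\eta'+b\eta)\,p_j-r\eta\,p_j'.
\end{equation}
Up to a constant factor, this is the exceptional polynomial of degree $n$. The
factors are given in Sections~\ref{sec:I}--\ref{sec:J}. The next two identities
express the Darboux factorization, and versions of them for the individual
families are found in \cite{GKM10,GKM12,GMM}.

\begin{prop}\label{prop:id}
We have
\begin{align}
X_j&=\eta y_j+r\eta'p_j,\label{eq:rep}\\
sX_j'+aX_j&=\nu_j\,\eta\,p_j.\label{eq:back}
\end{align}
\end{prop}
\begin{proof}
The second relation in \eqref{eq:system} turns \eqref{eq:def} into
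\eqref{eq:rep}. Differentiating \eqref{eq:rep},
\[
sX_j'+aX_j=\eta\,(sy_j'+ay_j)+s\eta'\,(y_j+rp_j')+\big(s(r\eta')'+ar\eta'\big)p_j .
\]
By \eqref{eq:system} and \eqref{eq:eta}, this equals $(\kappa_j+\mu)\eta p_j$.
\end{proof}

\subsection{Asymptotic behaviour}
For $j\geq1$ we have $\kappa_j>0$, so \eqref{eq:rep} can be written as
\begin{equation}\label{eq:err}
X_j-\eta y_j=\kappa_j^{-1}\,\eta'\,(rs\,y_j'+ar\,y_j).
\end{equation}
Both asymptotic formulas say that the right-hand side is negligible. Let
$\zeta_{j,1}<\dots<\zeta_{j,j}$ be the zeros of $y_j$, and let $\zeta_{j,0}$ and
$\zeta_{j,j+1}$ stand for the left and right ends of $I$.

\begin{prop}\label{prop:outer}
As $j\to\infty$, uniformly on compact subsets of $\Cset\setminus\bar I$,
\[
X_j/y_j=\eta+O\big(\kappa_j^{-1/2}\big).
\]
\end{prop}
\begin{proof}
Put $u=y_j'/y_j=\sum_i(z-\zeta_{j,i})^{-1}$. On a compact set at distance $d>0$
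from $\bar I$ we have $|u|\leq j/d$ and $|u'|\leq j/d^2$. Eliminating $p_j$ from
\eqref{eq:system} gives the classical equation for $y_j$. Its Riccati form is
\[
rs\,u^2=-rs\,u'-(rs'+ar-bs)\,u+ab-\kappa_j .
\]
The right-hand side is $O(j+\kappa_j)=O(\kappa_j)$, and $rs$ is bounded away from
zero on the compact set. Hence $u=O(\kappa_j^{1/2})$. Now divide \eqref{eq:err}
by $y_j$.
\end{proof}

The Riccati equation is a familiar tool for finding the limit distribution of
zeros; see for instance \cite{MMZ}. Here only its crudest consequence is needed.

For the behaviour at the endpoint, set
\[
\begin{array}{llll}
z_n(t)=t/n,& z_\infty=0,& B(t)=t^{-\al/2}J_\al(2\sqrt t)&\text{(Laguerre)},\\[2pt]
z_n(t)=\cos(t/n),& z_\infty=1,& B(t)=(t/2)^{-\al}J_\al(t)&\text{(Jacobi)}.
\end{array}
\]
The classical Heine-Mehler formulas \cite[Theorems 8.1.1 and 8.1.3]{Sz} state
that $j^{-\al}y_j(z_j(t))\rightrightarrows B(t)$, where $\rightrightarrows$
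denotes locally uniform convergence in $t\in\Cset$.

\begin{prop}\label{prop:HM}
As $j\to\infty$, we have
$n^{-\al}X_j(z_n(t))\rightrightarrows\eta(z_\infty)B(t)$.
\end{prop}
\begin{proof}
Since $z_n(t)=z_j(tj/n)$ and $j/n\to1$, the entire functions
$Y_j(t)=n^{-\al}y_j(z_n(t))$ converge locally uniformly to $B$. Thus $Y_j$ and
$Y_j'$ are locally uniformly bounded. By the chain rule,
$n^{-\al}(rs\,y_j')(z_n(t))$ equals $tY_j'(t)$ in the Laguerre cases and
$-n\sin(t/n)Y_j'(t)$ in the Jacobi case, so it too is locally uniformly bounded.
Hence \eqref{eq:err} gives
$n^{-\al}X_j(z_n(t))=\eta(z_n(t))Y_j(t)+O(\kappa_j^{-1})$.
\end{proof}

\subsection{Zeros}
We call the parameters \emph{admissible} if they satisfy the conditions of
\cite{GMM}. These are $\al>0$ for type I and $\al>m-1$ for type II. In the Jacobi
case they are $\al+1-m-\be\notin\{0,1,\dots,m-1\}$ together with one of
\[
\text{(A)}\quad \be,\ \al+1-m\in(-1,0),\qquad\qquad
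\text{(B)}\quad \be,\ \al+1-m\in(0,\infty).
\]
Admissibility is assumed for the rest of this section. It makes $a$, $\kappa_j$
and $\nu_j$ nonzero for all $j\geq0$.

\begin{prop}\label{prop:basic}
The polynomial $\eta$ has $m$ simple zeros, none of them in $\bar I$. The
polynomial $X_j$ has degree $m+j$ and does not vanish at a finite endpoint of
$I$. A multiple zero of $X_j$ is a common zero of $\eta$ and $p_j$. In
particular, the regular zeros are simple.
\end{prop}
\begin{proof}
We have $\deg\eta=m$, because in the Jacobi case the leading coefficient
$(m+\be-\al-1)_m/(2^mm!)$ is nonzero. On $I$, all terms of the sum
\eqref{eq:sums} for $\eta$ have the same strict sign. It is $+1$ for type I,
$(-1)^m$ for type II and for case (B), and $(-1)^{m-1}$ for case (A). At a finite
endpoint exactly one term survives. So $\eta$ has no zero in $\bar I$. Its zeros
are therefore ordinary points of \eqref{eq:eta}, and hence simple.

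The operator $s\,d/dz+a$ multiplies the leading coefficient of a polynomial of
degree $k$ by $k+\al$, $-1$ or $k+\be$, so it preserves degrees. Thus
$\deg p_j=j$ by \eqref{eq:system}, and $\deg X_j=m+j$ by \eqref{eq:back}. Where
$r=0$ we have $X_j=\eta y_j\neq0$. Where $s=0$, \eqref{eq:system} and
\eqref{eq:back} give $\kappa_jX_j=\nu_j\eta y_j\neq0$.

At a multiple zero of $X_j$ we thus have $r\neq0$, and \eqref{eq:back} and
\eqref{eq:rep} give $\eta p_j=0$ and $\eta y_j=-r\eta'p_j$. If $\eta=0$ there,
then $p_j=0$, since $\eta'\neq0$. If $p_j=0$, then $\eta=0$, since a common zero
of $p_j$ and $y_j$ would be a double zero of $y_j$ by \eqref{eq:system}.
\end{proof}

On $I$ the functions $r,s,\rho,\omega$ are positive, with $\rho'/\rho=a/s$ and
$\omega'/\omega=-b/r$. Put $F_j=\rho X_j$ and $G_j=\omega p_j/\eta$. Then
\eqref{eq:back} and \eqref{eq:def} become
\begin{equation}\label{eq:FG}
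F_j'=\nu_j\,\frac{\rho\eta^2}{s\omega}\,G_j,\qquad
G_j'=-\frac{\omega}{r\rho\eta^2}\,F_j .
\end{equation}

\begin{prop}\label{prop:count}
For every $j\geq0$, the polynomial $X_j$ has exactly $j$ regular zeros
$x_{j,1}<\dots<x_{j,j}$ and $m$ exceptional zeros. Moreover,
$x_{j+1,i}<x_{j,i}<x_{j+1,i+1}$ for $1\leq i\leq j$. As $j\to\infty$, the
exceptional zeros converge to the zeros of $\eta$, one to each.
\end{prop}
\begin{proof}
Let $N_j$ be the number of regular zeros. By Proposition~\ref{prop:outer} and
Hurwitz's theorem, any sufficiently small disc centred at a zero of $\eta$
contains exactly one zero of $X_j$ when $j$ is large. Since $\deg X_j=m+j$,
\begin{equation}\label{eq:upper}
N_j\leq j\qquad\text{for large } j.
\end{equation}

Next we apply Sturm's comparison argument. The function $\hW=\rho\omega/(r\eta^2)$
is the exceptional weight, namely $z^\al e^{-z}/\eta^2$ or
$(1-z)^\al(1+z)^\be/\eta^2$. For $H=\nu_jG_jF_{j+1}-\nu_{j+1}G_{j+1}F_j$,
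equations \eqref{eq:back} and \eqref{eq:FG} give
\[
H=rs\,\hW\,(X_j'X_{j+1}-X_jX_{j+1}'),\qquad
H'=(\nu_{j+1}-\nu_j)\,\hW X_jX_{j+1}.
\]
Here $\nu_{j+1}>\nu_j$, and $H\to0$ at both ends of $I$ because $\al,\be>-1$. Let
$(c,d)$ be one of the $N_j+1$ intervals into which the zeros of $X_j$ cut $I$.
Suppose that $X_{j+1}$ has no zero in it. Changing signs if necessary, we may take
$X_j$ and $X_{j+1}$ positive on $(c,d)$. The first formula then gives
$H(c+)\geq0\geq H(d-)$, while the second makes $H$ strictly increasing. This is
impossible. So each of these intervals contains a zero of $X_{j+1}$, and
$N_{j+1}\geq N_j+1$.

Thus $N_j-j$ is nondecreasing and starts from $N_0\geq0$. By \eqref{eq:upper} it
is identically zero. Consequently each interval $(c,d)$ contains exactly one zero
of $X_{j+1}$, and $X_{j+1}$ has no other regular zeros. Likewise, the $m$ zeros
found by Hurwitz's theorem are all the exceptional zeros.
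\end{proof}

\begin{cor}\label{cor:bessel}
Let $\tz_1<\tz_2<\cdots$ be the positive zeros of $J_\al$. For fixed $i$, as
$j\to\infty$,
\[
n\,x_{j,i}\to\tz_i^2/4\quad\text{(Laguerre)},\qquad\quad
n\arccos x_{j,j+1-i}\to\tz_i\quad\text{(Jacobi)}.
\]
\end{cor}
\begin{proof}
The zeros of $t^{-\al}J_\al(t)$ are the points $\pm\tz_i$, and they are simple
\cite[Chapter XV]{Wa}. Also $\eta(z_\infty)\neq0$, so for large $j$ all zeros of
$X_j$ near $z_\infty$ are regular. Apply Hurwitz's theorem to
Proposition~\ref{prop:HM}.
\end{proof}

Let $z_*$ be the end of $I$ at which $\omega$ tends to zero. It is $\infty$, $0$
and $1$ for the three families.

\begin{prop}\label{prop:inter}
The zeros of $X_j$ and $p_j$ in $I$ alternate, and the one nearest to $z_*$
belongs to $X_j$. The same holds for $y_j$ and $p_j$. Consequently
\[
\zeta_{j,i-1}<x_{j,i}<\zeta_{j,i+1},\qquad 1\leq i\leq j .
\]
\end{prop}
\begin{proof}
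At a zero of $p_j$ in $I$ we have $X_j=\eta y_j\neq0$. By \eqref{eq:FG} and
Rolle's theorem, a zero of $p_j$ lies between any two regular zeros of $X_j$. In
the same way, a zero of $X_j$ lies between any two zeros of $p_j$ in $I$, and
also between $z_*$ and any such zero, since $G_j\to0$ at $z_*$. This proves the
first claim. By \eqref{eq:system}, equations \eqref{eq:FG} remain true with
$y_j,1,\kappa_j$ in place of $X_j,\eta,\nu_j$, which proves the second.

Both $X_j$ and $y_j$ have $j$ zeros in $I$. Hence $x_{j,i}$ and $\zeta_{j,i}$ lie
in the same one of the intervals into which the zeros of $p_j$ cut $I$, and
different values of $i$ give different intervals.
\end{proof}

\section{Type I Exceptional Laguerre polynomials}\label{sec:I}

These polynomials are defined by
\[
\LI{m,m+j}(z)=\Lag{\al}{m}(-z)\,\Lag{\al-1}{j}(z)
+\Lag{\al-1}{m}(-z)\,\Lag{\al}{j-1}(z).
\]
By \eqref{eq:contig} we have $\eta'+\eta=\Lag{\al}{m}(-z)$, so $\LI{m,m+j}=X_j$.
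Propositions~\ref{prop:outer} and \ref{prop:HM} give
\[
\frac{\LI{m,m+j}(z)}{\Lag{\al}{j}(z)}=\Lag{\al-1}{m}(-z)+O(j^{-1/2}),\qquad
n^{-\al}\LI{m,n}(t/n)\rightrightarrows
\binom{m+\al-1}{m}t^{-\al/2}J_\al(2\sqrt t),
\]
the first on compact subsets of $\Cset\setminus[0,\infty)$. For $j=0$ the
polynomial is $\Lag{\al}{m}(-z)$, whose zeros are the points $-\zeta_{m,i}$.

\begin{prop}
Let $\al>0$ and $j\geq1$. Then $\LI{m,m+j}$ has $j$ simple positive zeros, one in
each interval $(\zeta_{j-1,i-1},\zeta_{j,i})$, $1\leq i\leq j$. It has $m$ simple
negative zeros, one in each interval $(-\zeta_{m,i},-\zeta_{m-1,i-1})$,
$1\leq i\leq m$. As $j\to\infty$, the negative zeros converge to the zeros of
$\Lag{\al-1}{m}(-z)$, and $j\,x_{j,i}\to\tz_i^2/4$.
\end{prop}
\begin{proof}
Let $\pi_1<\dots<\pi_j$ be the zeros of $p_j=\Lag{\al-1}{j}$, which lie in $I$,
and put $\pi_{j+1}=\infty$. By Proposition~\ref{prop:inter}, both $x_{j,i}$ and
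$\zeta_{j,i}$ lie in $(\pi_i,\pi_{i+1})$, where $p_j'/p_j$ is decreasing. This
function equals $1$ at $\zeta_{j,i}$ by \eqref{eq:system}. It equals
$1+\eta'/\eta>1$ at $x_{j,i}$ by \eqref{eq:def}, as $\eta$ has positive
coefficients. Hence $\pi_i<x_{j,i}<\zeta_{j,i}$. Since $p_j'=-y_{j-1}$, Rolle's
theorem gives $\zeta_{j-1,i-1}<\pi_i$.

Formula \eqref{eq:def} reads $X_j=\eta p_j+\eta'p_j-\eta p_j'$, so
$\LI{m,m+j}(z)=\LI{j,m+j}(-z)$. This symmetry locates the negative zeros. The
limits are given by Proposition~\ref{prop:count} and Corollary~\ref{cor:bessel}.
\end{proof}

\section{Type II Exceptional Laguerre polynomials}\label{sec:II}

Here the definition is
\[
\LII{m,m+j}=z\,\Lag{-\al-1}{m}\Lag{\al+2}{j-1}
+(m-\al-1)\,\Lag{-\al-2}{m}\Lag{\al+1}{j}.
\]
By \eqref{eq:contig} we have $r\eta'+b\eta=(m-\al-1)\Lag{-\al-2}{m}$, so
$\LII{m,m+j}=-(j+\al+1)X_j$. Propositions~\ref{prop:outer} and \ref{prop:HM} give
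\begin{gather*}
-\frac{\LII{m,m+j}(z)}{(j+\al+1)\,\Lag{\al}{j}(z)}=\Lag{-\al-1}{m}(z)+O(j^{-1/2}),\\
n^{-\al-1}\LII{m,n}(t/n)\rightrightarrows
-\binom{m-\al-1}{m}t^{-\al/2}J_\al(2\sqrt t),
\end{gather*}
the first on compact subsets of $\Cset\setminus[0,\infty)$.

\begin{prop}
Let $\al>m-1$. All zeros of $\LII{m,m+j}$ are simple, and exactly $j$ are
positive. Of the $m$ exceptional zeros, one is real if $m$ is odd and none is
real if $m$ is even. As $j\to\infty$, the exceptional zeros converge to the zeros
of $\Lag{-\al-1}{m}$, and $n\,x_{j,i}\to\tz_i^2/4$.
\end{prop}
\begin{proof}
The zeros of $p_j$ lie in $I$ and those of $\eta$ do not, so all zeros of $X_j$
are simple by Proposition~\ref{prop:basic}. In view of
Proposition~\ref{prop:count} and Corollary~\ref{cor:bessel}, it only remains to
count the negative zeros.

Let $\epsilon\in\{0,1\}$ be the parity of $m$. Each of $\eta$ and $X_j$ has $m$
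zeros outside $[0,\infty)$, and non-real zeros come in pairs. So the number of
negative zeros of each has parity $\epsilon$. For $z<0$, \eqref{eq:eta} gives
\[
\big(|z|^{-\al}e^{-z}\eta\eta'\big)'
=|z|^{-\al}e^{-z}\big((\eta')^2+m\eta^2/|z|\big)>0 .
\]
Thus $\eta$ has at most one negative zero, and therefore exactly $\epsilon$. By
\eqref{eq:back}, $(e^{-z}X_j)'=\nu_je^{-z}\eta p_j$ also has $\epsilon$ negative
zeros. Hence $X_j$ has at most $\epsilon+1$ by Rolle's theorem, and exactly
$\epsilon$ by parity.
\end{proof}

\section{Exceptional Jacobi polynomials}\label{sec:J}

We take the definition in the expanded form given in \cite{GMM}:
\[
\XP{m,m+j}=\frac{(-1)^m}{j+\al+1}\Big((z-1)\,\Jac{-\al-1,\be-1}{m}\,
\big(\Jac{\al+1,\be-1}{j}\big)'
+(\al+1-m)\,\Jac{-\al-2,\be}{m}\,\Jac{\al+1,\be-1}{j}\Big).
\]
By \eqref{eq:contig} we have $r\eta'+b\eta=(\al+1-m)\Jac{-\al-2,\be}{m}$, so
$\XP{m,m+j}=(-1)^mX_j$. For all $\al,\be>-1$, Propositions~\ref{prop:outer} and
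\ref{prop:HM} give
\begin{gather}
\frac{\XP{m,m+j}(z)}{\Jac{\al,\be}{j}(z)}
=(-1)^m\Jac{-\al-1,\be-1}{m}(z)+O(j^{-1}),\label{eq:Jouter}\\
n^{-\al}\XP{m,n}(\cos(t/n))\rightrightarrows
(-1)^m\binom{m-\al-1}{m}(t/2)^{-\al}J_\al(t),\notag
\end{gather}
the first on compact subsets of $\Cset\setminus[-1,1]$.

In the arXiv version of \cite{GMM}, \eqref{eq:Jouter} is printed as
$X_j-\eta y_j\to0$, without the division by $y_j$. That division is necessary:
the difference equals $r\eta'p_j$, and $p_j(z)$ grows exponentially for $z>1$.

\begin{prop}
For admissible parameters, $\XP{m,m+j}$ has exactly $j$ regular zeros, all
simple, and $m$ exceptional zeros. As $j\to\infty$, the exceptional zeros
converge to the zeros of $\Jac{-\al-1,\be-1}{m}$. The regular zeros approach
those of $\Jac{\al,\be}{j}$, in the sense that
\[
\max_{1\leq i\leq j}|x_{j,i}-\zeta_{j,i}|\to0 .
\]
\end{prop}
\begin{proof}
Only the last claim goes beyond Propositions~\ref{prop:basic} and
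\ref{prop:count}. Every subinterval of $[-1,1]$ contains a zero of
$\Jac{\al,\be}{j}$ once $j$ is large \cite[Theorem 6.1.1]{Sz}. Hence
$\max_{0\leq i\leq j}(\zeta_{j,i+1}-\zeta_{j,i})\to0$, and
Proposition~\ref{prop:inter} completes the proof.
\end{proof}

\section{Summary and Open problems}

The results of \cite{GMM} on zeros and asymptotics follow from the two identities
of Proposition~\ref{prop:id}. The first writes the exceptional polynomial as
$\eta y_j$ plus a small term, and gives both asymptotic formulas. The second
leads to the system \eqref{eq:FG}, and gives both interlacing properties in all
three families (Propositions~\ref{prop:count} and \ref{prop:inter}). The number
of regular zeros comes from combining the two. This count never uses the position
of the zeros of $p_j$, which is why the Jacobi case (A), where $p_j$ has a
parameter below $-1$, needs no separate argument.

Proposition~\ref{prop:basic} also shows that in case (B) all zeros of the
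exceptional Jacobi polynomials are simple, a fact not claimed in \cite{GMM}. In
case (A) our argument gives this for the exceptional zeros only when $j$ is
large, and we leave the remaining degrees open. It would also be of interest to
know how far the method shortens the proofs for the multi-step families of
\cite{Bo,BK,KM}, where the degree sequence may have gaps and the zeros of $\eta$
need not be simple.

\end{document}
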